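\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{\textbf{A Short Proof of Hu's Hasse Principle over Function Fields of Surfaces}}
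\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the function field of a $p$-adic curve, or the fraction field of a two-dimensional henselian excellent local domain with finite residue field. Y.~Hu proved the Hasse principle over $K$ for torsors under simply connected groups of types ${}^1A_n^*$, ${}^2A_n^*$, $B_n$, $C_n^*$, $D_n^*$, $F_4^{red}$ and $G_2$. We give a simpler proof. In the two hard cases, which concern forms over a quaternion algebra, the bound $u(K)\le 8$ reduces the problem to a group of type $D_4$ or $A_3$, and that group is the spin group of a quadratic form. The proof uses no cohomological invariants of hermitian forms, no exact sequences of Witt groups and no function fields of conics. It does not need the two extra hypotheses that Hu makes for unitary groups of even index.
\end{abstract}

\ \ {\bf MSC classes:} \ 11E72, 11E57

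\section{Introduction}

Given a field $K$, a set $\Omega$ of discrete valuations of $K$ and a smooth linear algebraic $K$-group $G$, put
\[
\Sha(K,G)=\ker\Bigl(H^1(K,G)\lra\prod_{v\in\Omega}H^1(K_v,G)\Bigr),
\]
where $K_v$ is the completion at $v$. We call the elements of this pointed set \emph{locally trivial}. The \emph{Hasse principle} for $G$-torsors is the assertion $\Sha(K,G)=1$. By analogy with number fields, Colliot-Th\'el\`ene, Parimala and Suresh proposed the following.

\begin{conj}[\cite{CTPS}]\label{conj}
If $K$ is a function field in one variable over a $p$-adic field and $\Omega$ consists of all its discrete valuations, then $\Sha(K,G)=1$ for every semisimple simply connected $K$-group $G$.
\end{conj}

Hu \cite{Hu} proved this for a list of types of groups, together with an analog over two-dimensional local rings. Our purpose is to give a simpler proof of his theorems.

\newpara\label{fields}
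The field $K$ will be of one of two kinds. In the \emph{$p$-adic case}, $K$ is a function field in one variable over a finite extension of $\mathbb{Q}_p$, whose ring of integers we call $\cO$. In the \emph{local henselian case}, $K$ is the fraction field of a two-dimensional henselian excellent local domain $\cO$ with finite residue field of characteristic $p$. A \emph{model} of $K$ is a regular integral proper $\cO$-scheme with function field $K$. From now on $\Omega$ is the set of \emph{divisorial} valuations, those defined by codimension one points of models. The Hasse principle for this set implies the Hasse principle for the set of all discrete valuations.

\newpara\label{types}
We use the names of \cite{Hu} for the following absolutely simple simply connected groups $G$. The last column defines a set of primes $S(G)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l p{7.9cm} l}
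Type & $G$ & $S(G)$\\ \hline
${}^1A_n^*$ & $\SL_1(A)$, with $A$ central simple of square-free index & $\ell\mid\ind(A)$\\
${}^2A_n^*$ & $\SU(h)$, with $h$ hermitian over a division algebra $D$ of square-free index with an involution of the second kind & $\ell\mid 2\,\ind(D)$\\
$B_n$ & $\Spin(q)$, with $q$ quadratic of rank $2n+1$ & $2$\\
$C_n^*$ & $\bU(h)$, with $h$ hermitian over a quaternion algebra with symplectic involution & $2$\\
$D_n^*$ & $\Spin(h)$, with $h$ hermitian over a quaternion algebra with orthogonal involution & $2$\\
$F_4^{red}$ & $\mathbf{Aut}(J)$, with $J$ a reduced Albert algebra & $2,\,3$\\
$G_2$ & $\mathbf{Aut}(C)$, with $C$ an octonion algebra & $2$
\end{tabular}
\end{center}
Every semisimple simply connected $K$-group $G$ is a product of almost simple factors $R_{K_i/K}(G_i)$, with $K_i/K$ finite separable and $G_i$ absolutely simple \cite[Thm.~26.8]{KMRT}. The type of such a factor is that of $G_i$, and $S(G)$ is the union of the $S(G_i)$.

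\medskip
We prove the following two theorems.

\begin{thm}\label{main1}
In the $p$-adic case, let $G$ be a semisimple simply connected $K$-group whose almost simple factors are all of types listed in $(\ref{types})$. Then $\Sha(K,G)=1$.
\end{thm}

\begin{thm}\label{main2}
In the local henselian case, let $G$ be a semisimple simply connected $K$-group whose almost simple factors are all of types listed in $(\ref{types})$. If $p\notin S(G)$, then $\Sha(K,G)=1$.
\end{thm}

\begin{remark}
(1) These statements contain \cite[Thms.~1.6 and 1.7]{Hu}. For type ${}^2A_n^*$ of even index, Hu assumes in addition that $p\neq2$ in the $p$-adic case, and that isotropy of quadratic forms of rank $6$ satisfies the Hasse principle in the local henselian case. We need neither assumption.

(2) Preeti \cite{Preeti} independently obtained overlapping results, by classifying hermitian forms and studying the kernel of the Rost invariant. We rely on the accounts of her work in \cite{Hu,PS22,PS24}, and claim no priority over it for the improvements in (1). For good $p$, Conjecture~\ref{conj} is now known for all classical groups \cite{PPS,PS22}, including many not treated here. Those papers handle type $A_n$ by patching, and \cite{PS22} quotes Hu and Preeti for types $B_n$, $C_n$ and $D_n$. Quaternionic skew-hermitian forms in cohomological dimension $3$ can also be classified by unramified cohomology over a generic splitting field; see Berhuy \cite{Ber} and Hu--Lourdeaux \cite{HL}.
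\end{remark}

Section~\ref{sec2} contains the tools. Section~\ref{sec3} treats the types governed by reduced norms or by quadratic forms. Types $D_n^*$ and ${}^2A_n^*$, which occupy most of \cite{Hu}, are treated in Sections~\ref{sec4} and \ref{sec5}. Over a quaternion algebra one argument does both. Adding an orthogonal summand to $h$ changes neither the triviality nor the local triviality of a torsor, so we may take $h$ hyperbolic. The twist of $h$ by a locally trivial torsor then has an anisotropic part of $K$-dimension at most $16$. Hence the torsor comes from the group of the hyperbolic form of $K$-dimension $16$. By triality, or by $A_3=D_3$, this is the spin group of a quadratic form of rank $8$ or $6$.

We share three deep inputs with \cite{Hu}: the Kato--Saito Hasse principle for $H^3$, the bound $u(K)\le8$, and the Merkurjev--Suslin criterion for reduced norms. The following ingredients of \cite{Hu} are no longer needed:
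\begin{itemize}
\item the Clifford and Rost invariants of hermitian forms;
\item the exact sequences of Parimala--Sridharan--Suresh and of Suresh;
\item Merkurjev's norm principle for spinor norms;
\item injectivity of Witt groups and the Hasse principle for $H^4$ over the function field of a conic, and the Milnor conjecture in degree $4$;
\item the Hasse principle for isotropy of quadratic forms of rank $6$.
\end{itemize}

Several ideas come from earlier work. Lowering the rank through homogeneous spaces until an exceptional isomorphism applies is Kneser's method over number fields \cite{Kn}. The decomposition (\ref{flat}) is the one behind the two exact sequences just mentioned (\cite[Ch.~10]{Sch}, \cite[App.~2]{BP}, \cite[\S8]{PP}); see \cite[Prop.~4.1]{BB} for an argument close to Lemma~\ref{bound}. The passage to $h\perp-h$ is used in \cite{PP,Hu}. The isomorphism $A_3=D_3$ and a descent like that of \S\ref{odd} appear in the proof of \cite[Lemma~6.2]{Hu}, and Section~\ref{sec3} is a streamlined version of \cite[\S\S3--4]{Hu}. Our contribution is the reduction of the torsor itself to dimension $16$ (Proposition~\ref{key}), which makes a classification of hermitian forms unnecessary.

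\section{Reviews and basic tools}\label{sec2}

\subsection{Arithmetic of the base field}

\newpara\label{ext}
A finite separable extension $K'$ of $K$ is a field of the same kind as $K$. Every divisorial valuation $w$ of $K'$ lies over a divisorial valuation of $K$. Indeed, let $v$ be the restriction of $w$ and let $x$ be its center on a model of $K$. If $x$ has codimension one, we are done. Otherwise $x$ has finite residue field. The residue field of $w$, and hence that of $v$, is not algebraic over a finite field. By Zariski's theorem \cite[Thm.~8.3.26]{Liu}, the center of $v$ then has codimension one after finitely many blow-ups.

It follows that restriction maps $\Sha(K,G)$ to $\Sha(K',G)$, and that Shapiro's lemma embeds $\Sha(K,R_{K'/K}G')$ in $\Sha(K',G')$ for any $K'$-group $G'$.

\begin{thm}[{Kato \cite{Ka}; Saito \cite{Sa}, see \cite[Prop.~4.1]{Hu13}}]\label{kato}
Let $n\ge1$, with $p\nmid n$ in the local henselian case. Then the map
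\[
H^3(K,\mu_n^{\otimes2})\lra\prod_{v\in\Omega}H^3(K_v,\mu_n^{\otimes2})
\]
is injective.
\end{thm}

\emph{From now on, except when treating type ${}^1A_n^*$, we assume $p\neq2$ in the local henselian case.} In particular $\mathrm{char}(K)\neq2$. We write $u(F)$ for the supremum of the ranks of anisotropic quadratic forms over a field $F$.

\begin{thm}\label{uinv}
One has $u(K)\le8$.
\end{thm}

In the $p$-adic case this is due to Parimala and Suresh \cite{PS10} for odd $p$, and to Leep \cite{Le} for all $p$. In the local henselian case it is \cite[Thm.~1.2]{Hu13}.

\newpara\label{star}
Consider the following condition on a field $F$ of characteristic $\neq2$:
\[
u(E)\le8\quad\text{for every field extension $E/F$ of degree at most $2$.}\tag{$*$}
\]
It holds for $K$ by Theorem~\ref{uinv}. It also holds for every $K_v$. Indeed, $K_v^{*2}$ is open in $K_v^*$, so every square class of $K_v$, and hence every quadratic form over $K_v$, comes from $K$. The same argument applies to a quadratic extension of $K_v$, which is a completion of $K(\sqrt a)$ for some $a\in K^*$.

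\subsection{Hermitian forms}

In the rest of this section $F$ is a field of characteristic $\neq2$. Forms are nonsingular and are defined on right vector spaces, with $h(xa,yb)=\bar a\,h(x,y)\,b$. We use Witt's theorems and Morita equivalence freely (see \cite{Sch,KMRT}).

\newpara\label{kinds}
We consider three kinds of forms $(V,h)$ over a division $F$-algebra $D$:
\begin{itemize}
\item[(Q)] quadratic forms over $D=F$;
\item[(O)] skew-hermitian forms over a quaternion division $F$-algebra $D$ with its canonical involution;
\item[(U)] hermitian forms over a division algebra $D$ with center a quadratic extension $L$ of $F$, for an involution inducing the nontrivial automorphism of $L/F$.
\end{itemize}
Call $h$ \emph{large} if its rank $\dim_DV$ is at least $5$, $3$ or $1$ respectively.

Let $\bU(h)$ be the isometry group of $h$ over $F$, and $\bU^0(h)$ its identity component. In cases (Q) and (O), put $\bG(h)=\Spin(h)$ and let $\nu:\bU^0(h)(F)\to F^*/F^{*2}$ be the spinor norm, that is, the connecting map of the double cover $\Spin(h)\to\bU^0(h)$. In case (U), put $\bG(h)=\SU(h)$ and let $\nu:\bU(h)(F)\to L^*$ be the reduced norm. In all cases the kernel of $\nu$ is the image of $\bG(h)(F)$. We write $N(h)$ for the image of $\nu$.

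For $\xi\in H^1(F,\bG(h))$, we write $h_\xi$ for the twisted form, which represents the image of $\xi$ in $H^1(F,\bU(h))$.

\newpara\label{flat}
Suppose that $D$ is a quaternion algebra over its center. Choose a decomposition $D=D_0\oplus jD_0$ as follows. In case (O), take anticommuting nonzero pure quaternions $i,j$ and put $D_0=F(i)$. In case (U), Albert's theorem \cite[Prop.~2.22]{KMRT} gives a quaternion $F$-algebra $D_0$ with $D=D_0\otimes_FL$, on which the involution is the canonical one; take $j\in L^*$ with $\bar j=-j$. Write
\[
h(x,y)=h_1(x,y)+j\,h^\flat(x,y),\qquad h_1(x,y),\ h^\flat(x,y)\in D_0 .
\]
Comparing components gives the following.
\begin{itemize}
\item In case (O), $h^\flat$ is a symmetric bilinear form over the field $D_0$, and $h_1(x,x)\in Fi$.
\item In case (U), $h^\flat$ is a skew-hermitian form over $D_0$, and $h_1(x,x)\in F$.
\end{itemize}
The form $h^\flat$ is nonsingular: if $h^\flat(x,V)=0$, then the right ideal $h(x,V)$ of $D$ lies in $D_0$, so it is zero. Thus $h\mapsto h^\flat$ doubles the rank and takes kind (U) to kind (O), and kind (O) to kind (Q) over $F(i)$. It preserves orthogonal sums and hyperbolic forms.

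\begin{lemma}\label{bound}
In the situation of $(\ref{flat})$, suppose that $h^\flat$ is hyperbolic. Then the space underlying the anisotropic part of $h$ has $F$-dimension at most $2u(F)$.
\end{lemma}
\begin{proof}
By Witt cancellation for $h^\flat$, we may assume that $h$ is anisotropic. Let $W\subseteq V$ be a totally isotropic subspace for $h^\flat$ with $\dim_FW=\frac12\dim_FV$. For $x\in W$, the value $h(x,x)=h_1(x,x)$ lies in the line $Fi$ or $F$. So $x\mapsto h(x,x)$ defines an anisotropic quadratic form on the $F$-space $W$, and $\dim_FW\le u(F)$.
\end{proof}

\subsection{Spinor norms and reduced norms}

We now compute $N(h)$. The answers are known: for (Q) we repeat the argument of \cite[Prop.~4.3]{Hu}, case (O) also follows from Merkurjev's norm principle, and case (U) is due to Merkurjev (see \cite[\S6]{Me}). We give elementary proofs, starting from Dieudonn\'e's classical generation lemma \cite[Ch.~II]{Di}.

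\begin{lemma}\label{gen}
The group $\bU(h)(F)$ is generated by the isometries of the lines $xD$ with $h(x,x)\neq0$, extended by the identity on $x^\perp$.
\end{lemma}
\begin{proof}
Let $g$ be an isometry and $x$ an anisotropic vector. The values of $h$ at $gx-x$ and $gx+x$ add up to $4h(x,x)\ne0$. Composing $g$ with the isometry $-1$ of $xD$ if necessary, we may assume that $y=gx-x$ is anisotropic. Write $x=ya+z$ with $z\perp y$, so that $gx=y(a+1)+z$. Then $h$ takes the same value at $ya$ and at $y(a+1)$. Hence both vectors are nonzero, and an isometry $r$ of $yD$ takes the first to the second. Now $r^{-1}g$ fixes $x$, and we conclude by induction on the rank, applied to $x^\perp$.
\end{proof}

\begin{prop}\label{norms}
Suppose that $F$ satisfies $(*)$ and that $h$ is large. Then
\[
N(h)=\begin{cases}
F^*/F^{*2}&\text{in case {\rm(Q)}},\\
\Nrd(D^*)/F^{*2}&\text{in case {\rm(O)}},\\
\{\,w/\bar w\mid w\in\Nrd(D^*)\,\}&\text{in case {\rm(U)}}.
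\end{cases}
\]
In case {\rm(O)}, moreover, $\bU(h)(F)=\bU^0(h)(F)$.
\end{prop}
\begin{proof}
\emph{Case} (Q). Let $q$ be a quadratic form of rank $\ge5$ over a field $E$ with $u(E)\le8$, and let $c\in E^*$. Then there are vectors $x,y$ with
\begin{equation}\label{ratio}
q(x)=c\,q(y)\neq0 .
\end{equation}
Indeed, if $q$ is isotropic it represents every element of $E$. If not, take a nontrivial zero of $q\perp-cq$. The product of the reflections in $x$ and $y$ has spinor norm $c$.

\smallskip
\emph{Case} (O). Let $a=h(x,x)\neq0$, a pure quaternion. The isometries of $xD$ are the maps $x\mapsto xg$ with $\bar gag=a$. This equation gives $\Nrd(g)=\pm1$ and $ag=\Nrd(g)\,ga$. If $\Nrd(g)=-1$, then $g$ anticommutes with $a$, so $g$ is pure and $g^2=1$. This is impossible in a division algebra. By Lemma~\ref{gen}, the last assertion follows.

The identity component of the isometry group of $xD$ is therefore the norm one torus of $F(a)/F$. Over this torus the spin cover is the squaring map. By Hilbert's Theorem~90, its rational points are the elements
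\[
b/\bar b=\bigl(b/\sqrt{\Nrd(b)}\,\bigr)^2,\qquad b\in F(a)^*,
\]
and the formula shows that $\nu(b/\bar b)=\Nrd(b)$. So $N(h)$ is generated by the groups $\Nrd(F(a)^*)$, where $a$ runs over the nonzero values $h(x,x)$. This gives one inclusion.

Conversely, let $c\in D^*$. Choose $i$ in (\ref{flat}) so that $c\in F(i)$. The quadratic form $q(x)=h^\flat(x,x)$ over $F(i)$ has rank $\ge6$, so we can choose $x,y$ as in \eqref{ratio}. Put
\[
a_x=h(x,x)\in Fi+jq(x),\qquad r_x=ij\,q(x),
\]
and define $a_y,r_y$ in the same way. All four elements are nonzero. Since $i$ and $jq(x)$ anticommute, their product $r_x$ anticommutes with both, and hence with $a_x$. Likewise $r_y$ anticommutes with $a_y$. The pure quaternions form a space of dimension $3$, so some pure $s\neq0$ anticommutes with both $a_x$ and $a_y$. Then $r_xs$ commutes with $a_x$ and thus lies in $F(a_x)^*$. Likewise $r_ys\in F(a_y)^*$. Therefore the class of
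\[
\Nrd(c)=\Nrd(r_xs)/\Nrd(r_ys)
\]
lies in $N(h)$.

\smallskip
\emph{Case} (U). By Lemma~\ref{gen} we may assume that $h=\langle a\rangle$ has rank one. Then $\bU(h)(F)=\{g\in D\mid\sigma(g)g=1\}$ for the involution $\sigma(g)=a^{-1}\bar ga$. Fix $j\in L^*$ with $\bar j=-j$. Each such $g$ equals $b\,\sigma(b)^{-1}$, with $b=1+g$ if $g\neq-1$ and $b=j$ otherwise. So $\Nrd(g)=w/\bar w$ with $w=\Nrd(b)$.

Conversely, let $w=\Nrd(c)$ with $c\in D^*$. The space $S$ of $\sigma$-symmetric elements has half the $F$-dimension of $D$. Hence $cS$ meets $S\oplus Fj$ in some $b=cs\neq0$. As $j$ is central, $b$ commutes with $\sigma(b)$, so $g=b\,\sigma(b)^{-1}$ is an isometry. Since $\Nrd(s)\in F^*$, we get $\Nrd(g)=w/\bar w$.
\end{proof}

\subsection{Changing the rank}

\begin{prop}\label{stab}
Suppose that $F$ satisfies $(*)$. Let $h$ and $f$ be forms of the same kind over $D$, with $h$ large, and consider the map
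\[
\iota:H^1(F,\bG(h))\lra H^1(F,\bG(h\perp f)).
\]

$(\mathrm{i})$ A class $\xi$ lies in the image of $\iota$ if and only if $(h\perp f)_\xi$ has a subform isometric to $f$.

$(\mathrm{ii})$ The map $\iota$ has trivial kernel.

$(\mathrm{iii})$ If $F=K$, then a class $\eta$ is locally trivial if and only if $\iota(\eta)$ is.
\end{prop}
\begin{proof}
Let $X$ be the variety of isometric embeddings of $f$ into $h\perp f$, and let $x_0\in X(F)$ be the inclusion. Then $X=\bG(h\perp f)/\bG(h)$: over a separable closure this is the usual description of a Stiefel variety as $\Spin_{m+n}/\Spin_m$ or $\SL_{m+n}/\SL_m$. By \cite[I, \S5.4]{SeGC}, a class $\xi$ lies in the image of $\iota$ exactly when the twist of $X$ by $\xi$ has an $F$-point. This twist parametrizes the embeddings of $f$ into $(h\perp f)_\xi$, which proves (i).

By the same reference, (ii) says that $\bG(h\perp f)(F)$ is transitive on $X(F)$. By Witt's theorem, any point of $X(F)$ is $gx_0$ with $g\in\bU(h\perp f)(F)$. We are free to multiply $g$ on the right by isometries of $h$. We may assume $g\in\bU^0(h\perp f)(F)$: in case (Q) use a reflection of $h$, and in the other cases this is automatic. Since $N(h)=N(h\perp f)$ by Proposition~\ref{norms}, we may further assume $\nu(g)=1$. Then $g$ comes from $\bG(h\perp f)(F)$.

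For (iii) we need $\iota$ to have trivial kernel over each $K_v$, a field that satisfies $(*)$. If $D\otimes_KK_v$ is simple, Morita equivalence turns $h$ and $f$ into forms as in (\ref{kinds}), and (ii) applies. Note that $h$ stays large: if $D$ splits in case (O), then $h$ becomes a quadratic form of rank $\ge6$. Otherwise we are in case (U) and $L$ embeds in $K_v$. The groups are then $\SL_m(A)\subseteq\SL_{m+n}(A)$ with $A=D\otimes_LK_v$, and $\iota$ is the identity of $K_v^*/\Nrd(A^*)$.
\end{proof}

\section{The easy cases}\label{sec3}

\subsection{Groups of type ${}^1A_n^*$}

\begin{thm}\label{inner}
Let $A$ be a central simple $K$-algebra of square-free index $n$, with $p\nmid n$ in the local henselian case. Then $\Sha(K,\SL_1(A))=1$. Equivalently, an element of $K^*$ that is a reduced norm of $A$ over every $K_v$ is a reduced norm over $K$.
\end{thm}
\begin{proof}
One has $H^1(E,\SL_1(A))=E^*/\Nrd(A_E^*)$ for every field $E\supseteq K$. As $n$ is square-free and invertible in $K$, the theorem of Merkurjev and Suslin \cite[Thm.~12.2]{MS} says that $c\in E^*$ is a reduced norm if and only if $(c)\cup(A)=0$ in $H^3(E,\mu_n^{\otimes2})$. Now apply Theorem~\ref{kato}.
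\end{proof}

\subsection{Spin groups of quadratic forms}

\begin{thm}\label{spin}
If $q$ is a quadratic form of rank $\ge5$ over $K$, then $\Sha(K,\Spin(q))=1$.
\end{thm}
\begin{proof}
Let $\xi\in\Sha(K,\Spin(q))$, and let $\psi$ be the anisotropic part of $q_\xi\perp-q$. Twisting by a $\Spin(q)$-torsor preserves rank, discriminant and Clifford invariant. So $\psi$ has even rank, trivial discriminant and trivial Clifford invariant. Its rank is at most $8$ by Theorem~\ref{uinv}.

By Pfister's theorem \cite[Satz~14]{Pf}, a nonzero anisotropic form with these properties is similar to $n_Q\perp-c\,n_Q$, where $n_Q$ is the norm form of a quaternion algebra $Q$ and $c\in K^*$. Suppose this is the case. Since $\psi$ is hyperbolic over every $K_v$, the element $c$ is locally a reduced norm of $Q$. By Theorem~\ref{inner} it is a reduced norm over $K$, so $\psi$ is isotropic, a contradiction. Hence $\psi=0$ and $q_\xi\cong q$.

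Since $q$ has isometries of determinant $-1$, the image of $\xi$ in $H^1(K,\SO(q))$ is trivial. So $\xi$ comes from $H^1(K,\mu_2)$. The spinor norm is onto by Proposition~\ref{norms}, and therefore $\xi$ is trivial.
\end{proof}

\begin{coro}\label{rep}
Let a semisimple simply connected $K$-group $G$ act by isometries on a quadratic form $q$. Then $q_\xi\cong q$ for every $\xi\in\Sha(K,G)$.
\end{coro}
\begin{proof}
By Witt cancellation, we may add a summand with trivial action and assume that $q$ has rank $\ge5$. As $G$ is simply connected, the homomorphism $G\to\SO(q)$ lifts to $\Spin(q)$. Apply Theorem~\ref{spin} to the image of $\xi$.
\end{proof}

\subsection{Groups of type $C_n^*$, $G_2$ or $F_4^{red}$}

\newpara\label{classical}
In characteristic $\neq2$, each of the following objects is determined up to isomorphism by a quadratic form.
\begin{itemize}
\item[(a)] A hermitian form $h$ over a given quadratic field extension or quaternion division algebra, with the canonical involution, is determined by $x\mapsto h(x,x)$ (Jacobson, see \cite[Ch.~10, \S1]{Sch}).
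\item[(b)] An octonion algebra is determined by its norm form \cite[Thm.~33.19]{KMRT}.
\item[(c)] In characteristic $\neq2,3$, a reduced Albert algebra is determined among reduced Albert algebras by $x\mapsto\mathrm{Tr}(x^2)$ (Springer, see \cite[\S9]{SeB}).
\end{itemize}
In characteristic $\neq2,3$, an Albert algebra $J$ over a field $E$ has an invariant $g_3(J)$ in $H^3(E,\mathbb{Z}/3)=H^3(E,\mu_3^{\otimes2})$. It is compatible with field extensions and vanishes exactly when $J$ is reduced \cite[\S9]{SeB}.

\begin{thm}\label{easy}
Let $G$ be of type $C_n^*$, $G_2$ or $F_4^{red}$ over $K$, with $p\notin S(G)$ in the local henselian case. Then $\Sha(K,G)=1$.
\end{thm}
\begin{proof}
In type $C_n^*$ we may assume that the quaternion algebra is a division algebra, since $H^1(K,\mathbf{Sp}_{2n})=1$. Then $G$ is the automorphism group of an object $J$ listed in (\ref{classical}). We must show that $J_\xi\cong J$ for $\xi\in\Sha(K,G)$. In type $F_4^{red}$, the algebra $J_\xi$ is reduced, by Theorem~\ref{kato} applied to $g_3(J_\xi)$. In all three types, the quadratic forms attached to $J_\xi$ and $J$ are isometric by Corollary~\ref{rep}. Hence $J_\xi\cong J$.
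\end{proof}

\section{Groups of type $D_n^*$}\label{sec4}

The next two statements cover forms of both kinds (O) and (U) over a quaternion division algebra $D$. We will use them again in Section~\ref{sec5}. The first records two classical exceptional isomorphisms (compare \cite[\S\S15 and 42]{KMRT}).

\begin{lemma}\label{exc}
Let $(V_0,h_0)$ be a hyperbolic form over $D$ with $\dim_KV_0=16$. Then $\bG(h_0)\cong\Spin(\varphi)$ for a quadratic form $\varphi$ over $K$, of rank $8$ in case {\rm(O)} and of rank $6$ in case {\rm(U)}.
\end{lemma}
\begin{proof}
Let $P\subset\bG(h_0)$ be the stabilizer of a maximal totally isotropic subspace, and put $Y=\bG(h_0)/P$. Over a separable closure, $Y$ is a smooth quadric:
\begin{itemize}
\item In case (O), $h_0$ has rank $4$ and the group becomes $\Spin_8$. The variety $Y$ becomes one family of maximal isotropic subspaces. By triality it is the invariant quadric in the projective space of a half-spin representation.
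\item In case (U), $h_0$ has rank $2$ and the group becomes $\SL_4$. The variety $Y$ becomes the Grassmannian $\mathrm{Gr}(2,4)$, which is the Klein quadric in $\mathbb{P}^5$.
\end{itemize}
The hyperplane class is the ample generator of the geometric Picard group, so it is Galois invariant. Since $Y(K)\neq\emptyset$, it is the class of a line bundle on $Y$. This bundle embeds $Y$ as a quadric $\{\varphi=0\}$ in $\mathbb{P}^7_K$ or $\mathbb{P}^5_K$. The action on $Y$ gives a homomorphism $\bG(h_0)\to\mathbf{Aut}^0(Y)=\mathbf{PGO}^+(\varphi)$, which is a central isogeny by the description above. As $\bG(h_0)$ is simply connected, it is isomorphic to $\Spin(\varphi)$.
\end{proof}

\begin{prop}\label{key}
Let $(V,h)$ be a hyperbolic form over $D$ with $\dim_KV\ge16$. Define $h^\flat$ as in $(\ref{flat})$, and let $Z$ be the center of $D_0$. If $\Sha(Z,\Spin(h^\flat))=1$, then $\Sha(K,\bG(h))=1$.
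\end{prop}
\begin{proof}
Let $\xi\in\Sha(K,\bG(h))$. Isometries of $h$ preserve $h^\flat$, which gives a homomorphism $\bG(h)\to R_{Z/K}\bU(h^\flat)$. The construction of $h^\flat$ commutes with extension of scalars, so the image of $\xi$ is the class of $(h_\xi)^\flat$. Since $\bG(h)$ is simply connected, the homomorphism lifts to $R_{Z/K}\Spin(h^\flat)$. There the image of $\xi$ is locally trivial, hence trivial by the hypothesis and (\ref{ext}). Thus $(h_\xi)^\flat\cong h^\flat$ is hyperbolic. By Lemma~\ref{bound}, the anisotropic part of $h_\xi$ has $K$-dimension at most $16$.

Write $h=h_0\perp f$, with $h_0$ and $f$ hyperbolic and $h_0$ of $K$-dimension $16$. The form $h_0$ is large, and we have just shown that $h_\xi$ contains $f$. By Proposition~\ref{stab}\,(i), $\xi=\iota(\eta)$ for some $\eta\in H^1(K,\bG(h_0))$. By Proposition~\ref{stab}\,(iii), $\eta$ is locally trivial. So $\eta$ is trivial by Lemma~\ref{exc} and Theorem~\ref{spin}, and $\xi$ is trivial.
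\end{proof}

\begin{thm}\label{orth}
Let $h$ be a skew-hermitian form of rank $\ge3$ over a quaternion division $K$-algebra with its canonical involution. Then $\Sha(K,\Spin(h))=1$.
\end{thm}
\begin{proof}
By Proposition~\ref{stab}\,(ii), we may replace $h$ by the hyperbolic form $h\perp-h$, of $K$-dimension at least $24$. Then $h^\flat$ is a quadratic form of rank $\ge12$ over a quadratic extension $Z$ of $K$. Theorem~\ref{spin} over $Z$ gives the hypothesis of Proposition~\ref{key}.
\end{proof}

\section{Groups of type ${}^2A_n^*$}\label{sec5}

\newpara\label{delta}
Let $(V,h)$ be a nonzero form of kind (U) over $K$, and put $L^1=\{z\in L^*\mid z\bar z=1\}$. The reduced norm gives an exact sequence of pointed sets
\[
\bU(h)(K)\overset{\nu}{\lra}L^1\overset{\delta}{\lra}H^1(K,\SU(h))\lra H^1(K,\bU(h)).
\]
So a class $\xi$ with $h_\xi\cong h$ equals $\delta(z)$ for some $z\in L^1$, and it is trivial if and only if $z\in N(h)$.

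\subsection{Case of index at most two}

\begin{prop}\label{two}
If $\ind(D)\le2$, then $\Sha(K,\SU(h))=1$.
\end{prop}
\begin{proof}
Suppose first that $D=L$. A locally trivial class $\xi$ satisfies $h_\xi\cong h$, by Corollary~\ref{rep} and (\ref{classical})\,(a). Also $N(h)=L^1$, as diagonal isometries show. So $\xi$ is trivial by (\ref{delta}).

Suppose now that $D$ is a quaternion algebra. By Proposition~\ref{stab}\,(ii), we may replace $h$ by $h\perp-h$, of $K$-dimension at least $16$. Then $h^\flat$ is a skew-hermitian form of rank $\ge4$ over the quaternion division $K$-algebra $D_0$. Theorem~\ref{orth} gives the hypothesis of Proposition~\ref{key}.
\end{proof}

\subsection{Case of square-free index}\label{odd}

\begin{thm}\label{unit}
Suppose that $\ind(D)$ is square-free, and that $p\nmid2\,\ind(D)$ in the local henselian case. Then $\Sha(K,\SU(h))=1$.
\end{thm}
\begin{proof}
Choose a finite Galois extension $E/K$ that contains $L$ and splits $D$. Let $K'$ be the fixed field of a Sylow $2$-subgroup of its Galois group, and put $L'=LK'=L\otimes_KK'$. The degree $d=[K':K]$ is odd. The index of $D_{L'}$ divides both $\ind(D)$ and $[E:L']$, so it is at most $2$.

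Let $\xi\in\Sha(K,\SU(h))$. By (\ref{ext}), Morita equivalence and Proposition~\ref{two}, $\xi$ becomes trivial over $K'$. By the theorem of Bayer-Fluckiger and Lenstra \cite{BL}, hermitian forms that become isometric over an extension of odd degree are isometric. So $h_\xi\cong h$, and $\xi=\delta(z)$ with $z\in L^1$. It suffices to show that $z^d$ and $z^2$ lie in $N(h)$.

Since $\xi$ is trivial over $K'$, Proposition~\ref{norms} gives $z=w/\bar w$ with $w\in\Nrd(D_{L'}^*)$. The element $w_0=N_{L'/L}(w)$ lies in $\Nrd(D^*)$, as one sees by embedding $D_{L'}$ in $\mathrm{M}_d(D)$. Hence $z^d=w_0/\bar w_0\in N(h)$.

Over $L$, the group $\SU(h)$ becomes $\SL_1(\mathrm{End}_DV)$, and $\xi$ becomes the class of $z$ in $L^*/\Nrd(D^*)$. This class is trivial by (\ref{ext}) and Theorem~\ref{inner}. Hence $z\in\Nrd(D^*)$ and $z^2=z/\bar z\in N(h)$.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{main1}$ and $\ref{main2}$]
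By (\ref{types}) and (\ref{ext}), we may assume that $G$ is absolutely simple. Type ${}^1A_n^*$, which includes $B_1$, is Theorem~\ref{inner}. For every other type $2\in S(G)$, so our standing assumption on $p$ holds. Type $B_n$ with $n\ge2$ is Theorem~\ref{spin}. Types $C_n^*$, $G_2$ and $F_4^{red}$ are Theorem~\ref{easy}, and type ${}^2A_n^*$ is Theorem~\ref{unit}.

In type $D_n^*$ the form has rank $\ge3$, because $G$ is absolutely simple. (In rank $2$ the spin group has factors of type ${}^1A_1^*$.) If the quaternion algebra is split, then $G$ is the spin group of a quadratic form of rank $\ge6$, and Theorem~\ref{spin} applies. Otherwise, scaling by a pure quaternion turns the form into a skew-hermitian form for the canonical involution without changing $G$, and Theorem~\ref{orth} applies.
\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[BL90]{BL} E.~Bayer-Fluckiger and H.~W.~Lenstra, Forms in odd degree extensions and self-dual normal bases, \emph{Amer. J. Math.} 112 (1990), 359--373.

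\bibitem[BP95]{BP} E.~Bayer-Fluckiger and R.~Parimala, Galois cohomology of the classical groups over fields of cohomological dimension $\le2$, \emph{Invent. Math.} 122 (1995), 195--229.

\bibitem[BB24]{BB} K.~J.~Becher and F.~K.~Bing\"ol, Orthogonal involutions over fields with $I^3=0$, arXiv:2406.10609.

\bibitem[Ber07]{Ber} G.~Berhuy, Cohomological invariants of quaternionic skew-hermitian forms, \emph{Arch. Math.} 88 (2007), 434--447.

\bibitem[CTPS12]{CTPS} J.-L.~Colliot-Th\'el\`ene, R.~Parimala and V.~Suresh, Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves, \emph{Comment. Math. Helv.} 87 (2012), 1011--1033.

\bibitem[Die71]{Di} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem[Hu13]{Hu13} Y.~Hu, Division algebras and quadratic forms over fraction fields of two-dimensional henselian domains, \emph{Algebra Number Theory} 7 (2013), 1919--1952; arXiv:1105.2051.

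\bibitem[Hu14]{Hu} Y.~Hu, Hasse principle for simply connected groups over function fields of surfaces, \emph{J. Ramanujan Math. Soc.} 29 (2014), 155--199. Numbering as in arXiv:1203.1075.

\bibitem[HL26]{HL} Y.~Hu and A.~Lourdeaux, Cohomological invariants of hermitian forms that detect hyperbolicity, arXiv:2604.00581.

\bibitem[Kat86]{Ka} K.~Kato, A Hasse principle for two-dimensional global fields, \emph{J. reine angew. Math.} 366 (1986), 142--183.

\bibitem[Kne69]{Kn} M.~Kneser, \emph{Lectures on Galois Cohomology of Classical Groups}, Tata Institute of Fundamental Research, 1969.

\bibitem[KMRT98]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[Lee13]{Le} D.~Leep, The $u$-invariant of $p$-adic function fields, \emph{J. reine angew. Math.} 679 (2013), 65--73.

\bibitem[Liu02]{Liu} Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford Univ. Press, 2002.

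\bibitem[Mer96]{Me} A.~Merkurjev, The norm principle for algebraic groups, \emph{St. Petersburg Math. J.} 7 (1996), 243--264.

\bibitem[MS82]{MS} A.~Merkurjev and A.~Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 1011--1046.

\bibitem[PP03]{PP} R.~Parimala and R.~Preeti, Hasse principle for classical groups over function fields of curves over number fields, \emph{J. Number Theory} 101 (2003), 151--184.

\bibitem[PPS18]{PPS} R.~Parimala, R.~Preeti and V.~Suresh, Local-global principle for reduced norms over function fields of $p$-adic curves, \emph{Compos. Math.} 154 (2018), 410--458.

\bibitem[PS10]{PS10} R.~Parimala and V.~Suresh, The $u$-invariant of the function fields of $p$-adic curves, \emph{Ann. of Math.} 172 (2010), 1391--1405.

\bibitem[PS22]{PS22} R.~Parimala and V.~Suresh, Local-global principle for classical groups over function fields of $p$-adic curves, \emph{Comment. Math. Helv.} 97 (2022), 255--304.

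\bibitem[PS24]{PS24} R.~Parimala and V.~Suresh, Rost injectivity for classical groups over function fields of curves over local fields, arXiv:2410.15598.

\bibitem[Pfi66]{Pf} A.~Pfister, Quadratische Formen in beliebigen K\"orpern, \emph{Invent. Math.} 1 (1966), 116--132.

\bibitem[Pre13]{Preeti} R.~Preeti, Classification theorems for hermitian forms, the Rost kernel and Hasse principle over fields with $cd_2(k)\le3$, \emph{J. Algebra} 385 (2013), 294--313.

\bibitem[Sai87]{Sa} S.~Saito, Class field theory for two-dimensional local rings, in \emph{Galois Representations and Arithmetic Algebraic Geometry}, Adv. Stud. Pure Math. 12, 1987, 343--373.

\bibitem[Sch85]{Sch} W.~Scharlau, \emph{Quadratic and Hermitian Forms}, Springer, 1985.

\bibitem[Ser95]{SeB} J.-P.~Serre, Cohomologie galoisienne: progr\`es et probl\`emes, S\'eminaire Bourbaki, Exp.~783, \emph{Ast\'erisque} 227 (1995), 229--257.

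\bibitem[Ser97]{SeGC} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\end{thebibliography}
\end{document}
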